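\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\pp}{{\bf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ep}{\epsilon}
\title{A sharp lower bound for $K^2$ of triple canonical surfaces of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper concerns the minimal surfaces of general type with $p_g\ge4$ whose canonical map has degree $3$ onto a surface of minimal degree $p_g-2$ in $\pp^{p_g-1}$. Nothing is assumed about the base locus of the canonical system. We determine the smallest value of $K^2$ for every $p_g\ge25$, and we determine it up to $3$ for every $p_g$.

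Mendes Lopes and Pardini \cite{MP} classified these surfaces when the general canonical curve is smooth. In that case the surface is regular, its canonical image is a cone, and $(K^2,p_g)$ is one of $(9,5)$, $(8,4)$, $(7,4)$, $(6,4)$. Several of these types had been found by Pompilj, Horikawa \cite{Ho}, Konno \cite{Ko}, Zucconi and Starnone; see the introduction of \cite{MP}.

Recently Mendes Lopes, Pardini and Pignatelli \cite{MPP} have extended the bound on $p_g$ to all odd degrees. They keep the smoothness hypothesis, and they raise the problem of removing it. Without it, the best general bound known to us is $K^2\ge3p_g-6$, which comes from comparing degrees (cf.\ \cite{Be}). We show that the correct slope is $5$:

\begin{thm}\label{main}
Let $S$ be a minimal surface of general type with $p_g\ge4$ whose canonical map has degree $3$ onto a surface $\Sigma$ of minimal degree.

a) One has $K_S^2\ge5p_g-16$.

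b) If $p_g\ge25$, then
$$K_S^2\ge5p_g-13.$$
If in addition $13K_S^2\le66p_g-207$, then $S$ has a base point free pencil of nonhyperelliptic curves of genus $3$ with a section in the fixed part of $|K_S|$, and
$$q\le1,\qquad K_S^2\ge5p_g+7q-13.$$

c) Conversely, for every $p_g\ge4$ and $q\in\{0,1\}$ there is such a surface with $K_S^2=5p_g+7q-13$.
\end{thm}

Equality holds in a) for the surfaces of type $(M_1)$ of \cite{MP}. By b) and c), the minimum of $K_S^2$ is $5p_g-13$ for $p_g\ge25$, and among irregular surfaces it is $5p_g-6$ for $p_g\ge116$. Two questions are left open. For $6\le p_g\le24$ we only place the minimum between $5p_g-16$ and $5p_g-13$, and we do not prove that our examples exhaust the extremal surfaces.

The ruling of $\Sigma$ induces a fibration whose Hodge bundle has a quotient of very small degree. Intersection estimates in the manner of Xiao \cite{Xi} suffice when the fibres have genus at least $5$, but in genus $3$ and $4$ this quotient has to be used. In the main case it defines an infinitesimal family of line bundles $\eta$, and we multiply sections of $K+\eta$ by sections of $K-\eta$. This adapts to possibly regular surfaces an idea from the theory of irregular varieties (see \cite{GL}, \cite{BPS}). The fibres of our examples are Krichever's spectral curves \cite{Kr} for the elliptic Calogero--Moser system with three particles.

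Section 2 reduces the problem to pencils of genus $3$ and $4$. Section 3 contains the local results on singular fibres. The two genera are treated in sections 4 and 5. In section 6 we construct the examples and complete the proof.

\medskip
{\em Notation and conventions:} We work over the complex numbers, and $\equiv$ denotes linear equivalence. On a fibred surface, a divisor is {\em vertical} if it is supported in fibres and {\em horizontal} if none of its components lies in a fibre. Throughout sections 2--5, $S$ and $\Sigma$ are as in theorem \ref{main}. We say that $S$ {\em satisfies $(*)$} if
$$K_S^2\ge5p_g-16\quad\hbox{and, when }p_g\ge25,\quad 13K_S^2>66p_g-207.\eqno(*)$$
For $p_g\ge25$ the second inequality implies $K_S^2\ge5p_g-13$. Hence a) and b) hold for every surface satisfying $(*)$.

\section{The pencil induced by the ruling}

The surface $\Sigma$ is either the Veronese surface or a rational normal scroll, possibly a cone. In the second case a ruling pulls back to a pencil $|C|$ on $S$. The general $C$ is irreducible, since otherwise it would consist of three rational curves. Let $g$ be its geometric genus. The aim of this section is the following reduction:

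\begin{thm}\label{red}
If $S$ does not satisfy $(*)$, then $\Sigma$ is a scroll, and either $g=3$ and $C^2=0$, or $g=4$ and $p_g\ge8$.
\end{thm}

\begin{nota}
Let $\Sigma$ be a scroll. Let $\pi:X\to S$ be the minimal resolution of the base points of $|C|$, and let $f:X\to\pp^1$ be the induced fibration, with general fibre $F$. It is relatively minimal, so $\omega:=K_X+2F$ is nef by Arakelov's theorem. One has $K_S^2\ge K_X^2=\omega^2-8(g-1)$.

The bundle $\E=f_*\omega$ is a sum of line bundles of non-negative degree \cite{Fu}. Since $|K_X|$ maps $F$ onto a line,
$$\E=W\oplus Q,\qquad W=\OO(A)\oplus\OO(B),\qquad Q=\OO(1)^{g-2-q}\oplus\OO^{q},$$
with $A\ge B\ge2$ and $\Lambda:=A+B=p_g+2$.

Let $Z=D+Z_v$ be the fixed part of $|K_X|$, with $D$ horizontal and $Z_v$ vertical, and put $M=\omega-Z$. Then $MF=3$ and $DF=2g-5$. So $g\ge3$, and $F$ is not hyperelliptic, because it has a free $g^1_3$. The summands of $W$ give sections $x$ of $\omega-AF$ and $y$ of $\omega-BF$. We write their divisors as $M_0+Z$ and $M_1+Z$. The system $|M-BF|$ has no fixed component, so $M-BF$ is nef.
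\end{nota}

\begin{lem}\label{num}
Let $H$ be an irreducible horizontal curve. Set $a=A-2$, $b=B-2$ and $\gamma=K_SC$. Then:

i) $MH\ge B\,(FH)$, and $MH\ge A\,(FH)$ if $H\not\subset M_0$;

ii) $\omega^2\ge3\Lambda+MD+\omega D$ and $\omega^2\ge(2g-2)A$;

iii) if $\omega\equiv N+G$, where $G\ge0$ contains $H$ with multiplicity $k\ge0$, then $(k+1)\,\omega H\ge NH$;

iv) $\gamma\ge\max(3,aC^2)$ and $K_S^2\ge\max(\gamma a,\,3a+\gamma b)$.
\end{lem}

\begin{proof}
Part i) holds since $M-BF$ is nef and $M\equiv M_0+AF$. The same two facts give $M^2\ge3\Lambda$. Then ii) follows from $\omega^2=M^2+MZ+\omega Z$ and $\omega\equiv AF+M_0+Z$. By the Hurwitz formula $(\omega+H)H\ge0$, so $\omega H\ge NH+kH^2\ge NH-k\,\omega H$. This is iii).

The divisor $\pi^*K_S-(M-2F)$ is effective, and $M-2F\equiv aF+M_0\equiv bF+(M-BF)$. This gives the bounds on $\gamma$, the inequality $K_S^2\ge\gamma a$, and
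$$K_S^2\ge\gamma b+\pi^*K_S(M-BF)\ge\gamma b+(aF+M_0)(M-BF)\ge\gamma b+3a.$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{red}:} Put $n=p_g-2$. Then $(*)$ reads $K_S^2\ge5n-6$ and, for $n\ge23$, $13K_S^2>66n-75$. For a scroll $n=a+b$.

\smallskip
\noindent{\em Claim 1: $(*)$ holds if $\Sigma$ is the Veronese surface.}

Here $K_S-2L$ is effective, where $|L|$ has no fixed part and $L^2\ge3$. Since $K_SL\ge2L^2$ and $K_SL+L^2$ is even, we get $K_SL\ge7$. So $K_S^2\ge14=5p_g-16$.

\smallskip
\noindent{\em Claim 2: $(*)$ holds if $\gamma\ge8$.}

By lemma \ref{num}, iv), $13K_S^2\ge5(8a)+8(3a+8b)=64n$, which suffices for $n\le37$. If $\gamma\ge10$, then $17K_S^2\ge7(10a)+10(3a+10b)=100n$, which always suffices.

In the remaining case $a\ge19>\gamma$. Hence $C^2=0$, $\gamma=8$ and $g=5$. Apply lemma \ref{num}, iii) first with $N=AF$ and then with $N=M$. With i) and ii) this gives
$$\omega^2\ge8A+\tfrac89A,\qquad\omega^2\ge3\Lambda+\tfrac76MD\ge3A+\tfrac{53}6B.$$
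Averaging with weights $\frac25,\frac35$ we get $\omega^2\ge\frac{53}{10}\Lambda$. So $10K_S^2\ge53n-108$, and $(*)$ follows.

\smallskip
\noindent{\em Claim 3: the theorem holds if $\gamma\le7$.}

If $C^2=0$, then $g=3$ or $4$. For $g=4$, lemma \ref{num}, iv) gives $K_S^2\ge4n$, so $(*)$ holds when $p_g\le7$.

If $C^2>0$, then $n\le2a\le14$, and the failure of $(*)$ means $K_S^2\le5n-7$. As $K_S^2\ge3n$, we get $n\ge4$ and $K_S^2\ge12$. The index theorem and the parity of $\gamma+C^2$ now give $\gamma\ge5$. By lemma \ref{num}, iv),
$$2a\ge(\gamma-5)b+7,\qquad5b\ge(\gamma-5)a+7.$$
So $a\ge4$, $C^2=1$ and $\gamma$ is odd. For $\gamma=7$ these inequalities force $a\ge9>\gamma$, which is impossible. Thus $\gamma=5$, $g=4$, $b\ge2$ and $p_g\ge8$. \qed

\section{Canonical forms near a fibre}

In this section we fix a fibre $\Phi$ of $f$ and a local parameter $t$ at the point below it. By a {\em form} we mean an element of the stalk of $\E$ at this point.

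For a horizontal effective divisor $H$, residues identify $f_*\OO_H(H)$ with the dual of $f_*(\omega|_H)$. Since $R^1f_*\omega$ is locally free, $H^0(k\Phi,\omega)=\E/t^k\E$. Duality on $k\Phi$ therefore gives two facts:

\smallskip
(R1) A local section of $f_*\OO_H(H)$ that kills all forms modulo $t^k$ is the polar part of a section of $\OO(H)$ on $k\Phi$.

(R2) The total residue of a section of $\omega(H)$ on $k\Phi$ is zero modulo $t^k$.

\smallskip
If $\sigma$ is a section of $f$, we denote by $m=m(\Phi,\sigma)$ the length at $t=0$ of the cokernel of $\E\to\omega|_\sigma$. Thus $m>0$ means that $\sigma$ passes through a base point of $|\omega_\Phi|$. Such base points are studied, for instance, in \cite{CFM}. We need a statement that keeps track of $m$.

\begin{lem}\label{local}
Assume $m\ge1$, and let $\Gamma$ be the component of $\Phi$ that meets $\sigma$. Then:

i) every form $w$ satisfies $\ord_\Gamma w\ge m$;

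ii) no nonzero form vanishes on $(2g-2)\sigma$;

iii) if $g=3$ and a nonzero form $w$ vanishes on $3\sigma$, then $\ord_\Gamma w\ge3m$. In this case $\ord_\Gamma w'\ge2m$ for every form $w'$ whose horizontal zero divisor is $\sigma+H$ with $H\cap\Gamma=\emptyset$.
\end{lem}

\begin{proof}
Blow up $\Phi$ to a normal crossings divisor, make a base change $t=\tau^N$ with $N$ divisible by all the multiplicities, normalize and resolve minimally. We obtain a smooth surface $X'$ with a morphism to $X$, an action of $\mu_N$, and a reduced nodal fibre $\Phi'$. Let $\Gamma'$ be the component over $\Gamma$.

A local section $w$ of $\omega^k$ becomes a meromorphic relative $k$-differential on $X'$. Logarithmic differentials are preserved by the base change. Hence the order of $w$ is $>-kN$ along every component of $\Phi'$, and it is $N\ord_\Gamma w$ along $\Gamma'$. If $w$ does not vanish on a component of $\Phi$, then its order is $\le0$ on the components above it. Recall also that $\omega^k$ is relatively generated for $k\gg0$.

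\smallskip
\noindent{\em Step 1: the shape of $\Phi'$.} Call a component {\em inner} if its distance from $\Gamma'$ in the dual graph is $<mN$. By (R1) there is a function $h$ on $m\Phi$ with a simple pole along $\sigma$. It is a coordinate on $\Gamma'$, and it is constant on each connected component $G$ of $\Phi'-\Gamma'$. So $\Gamma'\cong\pp^1$ and $G$ meets $\Gamma'$ once. Subtract the constant and divide by $\tau$. This gives a function near $G$, defined modulo $\tau^{mN-1}$, whose restriction to $G$ has one simple pole.

Iterating, we find that an inner component $\Theta$ at distance $d$ is a smooth rational curve with coordinate $(h-h_0(\tau))/\tau^d$, for a polynomial $h_0$. Moreover all the nodes on $\Theta$ separate $\Phi'$. The {\em branches} of $\Theta$ are the connected components of $\Phi'-\Theta$ not containing $\Gamma'$. A branch $G$ is {\em essential} if $p_a(G)>0$.

\smallskip
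\noindent{\em Step 2: drops.} Let $w\ne0$ be a section of $\omega^k$ near $\Phi$. Its leading term $\bar w$ on $\Theta$ is a rational $k$-differential. For a branch $G$, let the {\em drop} $c_G$ be the order of $w$ on $\Theta$ minus its order on the adjacent component of $G$. Intersecting the divisor of $w$ with $G$ gives
\begin{equation}\label{drop}
c_G\le k(2p_a(G)-1),
\end{equation}
and the same holds at any separating node. At the node $\Theta\cap G$, the pole of $\bar w$ has order at most $c_G+k$. The leading term on the adjacent component vanishes there to order at least $c_G-k$. In particular $\bar w$ has no pole at an inessential branch.

Let $k=1$. The residue of $\bar w$ at a separating node is zero, so $\bar w=d\phi$ for a rational function $\phi$. Suppose that $\bar w$ vanishes to order $\ge j\ge0$ at the point where one enters $\Theta$ (for $\Theta=\Gamma'$, the point on $\sigma$). Then
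\begin{equation}\label{deg}
j+1\le\deg\phi\le\sum_{G\ {\rm essential}}\max(c_G,0).
\end{equation}
Taking $j=0$, we find a path of $mN$ steps from $\Gamma'$ along which all drops are positive. So $N\ord_\Gamma w>mN-N$, which proves i).

\smallskip
\noindent{\em Step 3: some component at distance $<N$ has two or more essential branches.} Suppose not, and take a section of $\omega^k$ that does not vanish on $\Gamma$. Its leading term on $\Gamma'$ has a pole of order $\ge2k$ at the only essential branch, so the drop there is $\ge k$. The same holds on the following components. After $N$ steps the order is $\le-kN$, a contradiction.

Let $\Theta$ be the first such component, and let $d<N$ be its distance. The genera of its essential branches add up to $g$. If a nonzero form vanishes on $j\sigma$, then by (\ref{deg}) its drops between $\Gamma'$ and $\Theta$ are $\ge j+1$. At $\Theta$, (\ref{drop}) and (\ref{deg}) give $j+1\le2g-2$. This proves ii).

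\smallskip
\noindent{\em Step 4: proof of iii).} Now $j=3$ and equality holds. So $\Theta$ has exactly two essential branches, of genera $1$ and $2$, and the drops of $w$ are $1$ and $3$. If $d>0$, the group $\mu_N$ fixes three points of $\Theta$, while it acts nontrivially on the coordinate of step 1. Hence $d=0$.

On each inner component along the genus $2$ branch, (\ref{drop}) and (\ref{deg}) with $j=2$ exclude a splitting into two branches of genus $1$. So the drop is $3$ for $mN$ steps, and $\ord_\Gamma w\ge3m$.

By (\ref{drop}), every section of $\omega^k$ has positive order on all the components of an inessential branch of $\Gamma'$. Such a branch is therefore contracted to a point of $\Gamma$. It follows that $\bar w'=d\phi$ has just one simple zero away from the two essential nodes. So $\phi$ cannot have poles at both of them, and its only pole has order $\ge2$. By (\ref{drop}) this pole lies at the genus $2$ branch. The drop of $w'$ is then $\ge2$ for $mN$ steps, and $\ord_\Gamma w'\ge2m$.
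\end{proof}

\section{Surfaces with a pencil of genus $3$}

Here we deal with the first case of theorem \ref{red}.

\begin{assu}\label{a3}
$\Sigma$ is a scroll, $C^2=0$ and $g=3$.
\end{assu}

Then $X=S$, $\omega^2=K_S^2+16$, and $D=\sigma$ is a section. Also $Q=\OO(\delta)$ with $\delta=1-q\in\{0,1\}$. The fibre of $W$ at a general point is $H^0(K_F-p)$, where $p=\sigma\cap F$.

\begin{thm}\label{g3}
Let $S$ be as in assumption \ref{a3}.

i) If $p$ is not a Weierstrass point of the general $F$, then $K_S^2\ge5p_g+7q-13$.

ii) Otherwise $K_S^2\ge\frac{11}2p_g-17$, and in particular $S$ satisfies $(*)$.
\end{thm}

Let $\E_2=f_*\omega^2$. It has rank $6$, and by Riemann--Roch its degree is $\omega^2+\Lambda+\delta$.

\begin{lem}\label{quadric}
In case i) there is a map $\OO(2\Lambda-2\delta)\to S^2\E_2$ whose value at a general point is a nondegenerate quadric.
\end{lem}

\begin{proof}
The projection $\E\to\OO(\delta)$ is a section of $R^1f_*\OO_S\otimes\OO(\delta)$. So it comes from a class $o\in H^1(S,f^*\OO(\delta))$. Consider on $\pp^1$ the algebras $\A_j=\bigoplus_{i<j}\OO(i\delta)\ep^i$, with $\ep^j=0$. Let $\eta=\exp(\ep o)$, an invertible $f^*\A_4$-module.

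Locally on $\pp^1$, the cohomology of $\omega\otimes\eta^{\pm1}$ along the fibres is computed by a map $\A_4^3\to\A_4$, compatibly with base change. This map vanishes for $\ep=0$, and its linear term is cup product with $\pm o$ (cf.\ \cite{GL}). So it is $\ep$ times a surjection defined modulo $\ep^3$. Let $W^\pm$ be the kernel of that surjection. Intrinsically, $W^\pm$ is the sheaf of sections modulo $\ep^3$ that lift modulo $\ep^4$ locally on $\pp^1$. It is a locally free $\A_3$-module of rank $2$, and it reduces to $W$.

Multiplication gives a map $W^+\otimes_{\A_3}W^-\to\E_2\otimes\A_3$. Take its determinant $\det W^+\otimes\det W^-\to S^2\E_2\otimes\A_3$. In local bases $u^\pm,v^\pm$ the determinant is
$$\kappa=[u^+u^-][v^+v^-]-[u^+v^-][v^+u^-],$$
where brackets denote elements of $\E_2\otimes\A_3$. Since $H^1(\OO(i\delta))=0$, the source is isomorphic to $\OO(2\Lambda)\otimes\A_3$. The coefficient of $\ep^2$ is thus a map $\OO(2\Lambda-2\delta)\to S^2\E_2$.

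We compute it on a general $F$. There $o$ is represented by $1/s$, for a local coordinate $s$ at $p$. Choose a basis of $H^0(K_F)$ of the form
$$u=(s^2+O(s^3))ds,\qquad v=(s+O(s^3))ds,\qquad z=(1+O(s^2))ds.$$
A section of $K_F\otimes\eta^{\pm1}$ is a series $w(\ep)$ of forms regular off $p$ such that $e^{\mp\ep/s}w(\ep)$ is regular at $p$. The series
$$u^\pm=u\pm\tfrac{\ep}3v,\qquad v^\pm=v\pm\tfrac{\ep}2z$$
satisfy this condition modulo $\ep^3$. They lift modulo $\ep^4$, because the coefficients of $\ep^3$ in $e^{-\ep/s}u^+$ and $e^{-\ep/s}v^+$ are
$$\frac v{6s^2}-\frac u{6s^3},\qquad\frac z{4s^2}-\frac v{6s^3},$$
and these have no residue. So $u^\pm,v^\pm$ is a basis of the fibre of $W^\pm$. Expanding, one finds $\kappa=\kappa_0+\ep^2\kappa_2$, with
$$\kappa_0=[u^2][v^2]-[uv]^2,\qquad
\kappa_2=\tfrac14\bigl([uz]^2-[u^2][z^2]\bigr)+\tfrac13\bigl([uv][vz]-[v^2][uz]\bigr).$$
The global trivialization changes $\kappa$ by a unit of ${\bf C}[\ep]/\ep^3$. So, up to a nonzero factor, our quadric is
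$$\kappa_2+c\kappa_0=[u^2]\bigl(c[v^2]-\tfrac14[z^2]\bigr)+[uv]\bigl(\tfrac13[vz]-c[uv]\bigr)+[uz]\bigl(\tfrac14[uz]-\tfrac13[v^2]\bigr)$$
for some $c$. Since $F$ is not hyperelliptic, the six brackets are a basis of $H^0(2K_F)$. Hence the six factors above are independent, and the quadric is nondegenerate.
\end{proof}

\begin{lem}\label{flex}
In case ii), put $\psi=\omega\sigma$. Then $\omega^2\ge5\Lambda+\psi-10\delta$ and $\Lambda\le2\psi+4\delta$.
\end{lem}

\begin{proof}
The map $\E\to\omega|_\sigma$ factors through $Q$. So $\psi=\delta+\sum m$, where the sum runs over all fibres. As $K_S$ is nef, $\psi\ge2$, and some $m$ is positive. By lemma \ref{local}, ii), the point $p$ is an ordinary flex of the plane quartic $F$.

Let $\OO(l_1)\subset W$ be the subbundle of the forms vanishing on $3\sigma$, and put $l_2=\Lambda-l_1$. Then
$$\omega\equiv l_1F+3\sigma+\rho+V,$$
where $\rho\ne\sigma$ is a section and $V\ge Z_v$ is vertical. The nonzero maps from $W$ to $M|_\sigma$ and to $M|_\rho$ kill $\OO(l_1)$, so $M\sigma\ge l_2$ and $M\rho\ge l_2$. Using $\sigma^2=-\psi$ we obtain
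\begin{equation}\label{ll}
l_1\le4\psi-V\sigma,\qquad l_2\le M\sigma=2\psi-Z_v\sigma.
\end{equation}
Moreover $\omega^2\ge M\omega+\psi\ge3l_1+4l_2+MV+\psi$. Therefore
$$\omega^2-5\Lambda\ge MV+2V\sigma+Z_v\sigma-9\psi.$$
For the first inequality it suffices to show that each fibre contributes at least $10m$ to $MV+2V\sigma+Z_v\sigma$.

Fix a fibre $\Phi$ with $m\ge1$, and keep only the parts of $V$ and $Z_v$ that lie in it. Put $s=Z_v\sigma$. By lemma \ref{local}, $V\sigma\ge3m$ and $s\ge m$. If $M\Gamma\ge1$, then $MV\ge3m$ and we are done.

If $M\Gamma=0$, apply lemma \ref{local}, iii) to a general form in $W$. It gives $s\ge2m$, so it is enough to prove $MZ_v\ge s$. Write $Z_v=\sum Z_j$, where $Z_j=\min(Z_v,j\Phi)-\min(Z_v,(j-1)\Phi)$. At least $s$ terms are nonzero, and $Z_j<\Phi$ because $W$ is a subbundle of $\E$. Since $\Phi$ is not multiple, $\omega Z_j-Z_j^2$ is positive and even whenever $Z_j\ne0$. For $j<k$ the curves $\Phi-Z_j$ and $Z_k$ have no common component, so $Z_jZ_k\le0$. Hence $MZ_v=\omega Z_v-Z_v^2-s\ge s$.

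Finally, (\ref{ll}) gives $\Lambda\le6\psi-4\sum m=2\psi+4\delta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{g3}:} In case i) the discriminant of the quadric of lemma \ref{quadric} is nonzero. So $2\deg\E_2\ge6(2\Lambda-2\delta)$, that is, $\omega^2\ge5\Lambda-7\delta$. In case ii) lemma \ref{flex} gives $\omega^2\ge\frac{11}2\Lambda-12$. Now substitute $\omega^2=K_S^2+16$ and $\Lambda=p_g+2$. \qed

\section{Surfaces with a pencil of genus $4$}

We turn to the second case of theorem \ref{red}.

\begin{assu}\label{a4}
$\Sigma$ is a scroll, $g=4$ and $p_g\ge8$.
\end{assu}

\begin{thm}\label{g4}
A surface as in assumption \ref{a4} satisfies $(*)$.
\end{thm}

Here $Q$ has rank $2$ and degree $\le2$, and its invertible subsheaves have degree $\le1$. Each of the degree $3$ divisors $D|_F$ and $M_0|_F$ moves in a pencil, so it is cut by a line on the canonical model of $F$. Thus they coincide as soon as they share a divisor of degree $2$.

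If $D$ is not reduced, then $D=2\sigma+\sigma'$ for two sections, possibly equal. In that case put $\psi=\omega\sigma$ and $\psi'=\omega\sigma'$. Let $l,l'$ be the degrees of the images of $W$ in $M|_\sigma$ and $M|_{\sigma'}$. Then $M\sigma\ge l\ge B$, and $l\ge A$ if $\sigma\not\subset M_0$. The same holds for $\sigma'$ and $l'$.

\begin{lem}\label{nonred}
i) If $D=3\sigma$, then $l\le2\psi+1$. If moreover $M_0|_F=D|_F$, then $l\le\psi+2$.

ii) If $D=2\sigma+\sigma'$ with $\sigma\ne\sigma'$, then $\omega D\ge\frac23l+l'-1$.
\end{lem}

\begin{proof}
Put $i=\sigma\sigma'$. Let $\mu,\mu'$ be the colengths of the images of $W$ in $\omega(-D)|_\sigma$ and $\omega(-D)|_{\sigma'}$. Then
\begin{equation}\label{mu}
l=3\psi-i-\mu,\qquad l'=2\psi'-2i-\mu'.
\end{equation}
Since $F$ is not hyperelliptic, $Q$ injects into $P=f_*(\omega|_{\sigma+\sigma'})$. The kernel $Q_1$ of $Q\to\omega|_\sigma$ lies in $\omega(-\sigma)|_{\sigma'}\subset P$, with colength
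$$\nu=\psi'-i-\deg Q_1\ge\psi'-i-1.$$

Fix a fibre $\Phi$, and denote by $\mu_0,\mu'_0,\nu_0$ its contributions to $\mu,\mu',\nu$. Take a local basis $e_1,e_2$ of $P$ with $e_2$ generating $\omega(-\sigma)|_{\sigma'}$. Then $Q$ is generated by $t^me_1+ce_2$ and $t^{\nu_0}e_2$, for some function $c$. Put $k=\max(0,m-\ord\,c)$. The functional $t^ke_2^*-t^{k-m}c\,e_1^*$ kills $Q$ modulo $t^{\nu_0+k}$. By (R1) it is the polar part of a section $h$ of $\OO(\sigma+\sigma')$ on $(\nu_0+k)\Phi$.

For $w\in W$, the product $h^2w$ has only a simple pole along $\sigma'$. So (R2) gives $2k+\mu'_0\ge\nu_0+k$, that is,
\begin{equation}\label{sq}
\mu'_0\ge\nu_0-k.
\end{equation}
If $\sigma$ and $\sigma'$ meet the same component of $\Phi$, then $k=0$ by lemma \ref{local}, i).

In case i) we have $i=-\psi$, $l=4\psi-\mu$ and $\mu=\mu'\ge\nu\ge2\psi-1$. If moreover $M_0|_F=D|_F$, then $x$ vanishes on $6\sigma$. So $m=0$ at every fibre by lemma \ref{local}, ii). Hence $\deg Q_1\le2-\psi$ and $\mu\ge3\psi-2$. This proves i).

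In case ii), suppose $k>0$. Then $\sigma$ and $\sigma'$ are disjoint near $\Phi$. The polar part of $h$ is a generator along $\sigma$, and it is divisible by $t^k$ along $\sigma'$. The residue of $h^3w$ along $\sigma'$ is therefore divisible by $t^{2k}$, and (R2) gives $\mu_0\ge\min(\nu_0+k,2k)$. Together with (\ref{sq}), this shows that $\mu_0+2\mu'_0\ge2\nu_0$ for every value of $k$. Summing over the fibres and using (\ref{mu}) and $i\ge0$, we get $3\psi+2\psi'\ge l+2l'-2$. Since $3\psi\ge l$ and $\omega D=2\psi+\psi'$, part ii) follows.
\end{proof}

In the next two lemmas we assume $M_0|_F=D|_F$. We write $M_0=D+V_0$ and $V=V_0+Z_v$. These divisors $V_0$ and $V$ are effective and vertical, and
\begin{equation}\label{theta}
\omega^2=6A+2\omega D+\omega V.
\end{equation}

\begin{lem}\label{conic}
If $M_0|_F=D|_F$, then $\omega V\ge\max(0,2B-A-1)$.
\end{lem}

\begin{proof}
Put $Y=V_0-Z_v$. The rational section $y^2/x$ of $\omega-(2B-A)F$ has divisor $2M_1-Y$. In each fibre $\Phi$, consider the components on which the ratio of the multiplicities of $Y$ and $\Phi$ is maximal. One of them, say $\Gamma$, has $\omega\Gamma>0$. This is clear if the ratio is constant. Otherwise choose $\Gamma$ adjacent to a component of smaller ratio; then $Y\Gamma<0$ and $\omega\Gamma=2M\Gamma-Y\Gamma>0$.

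It follows that $Y$ is contained in a sum of at most $\omega V_0$ fibres. So $y^2/x$ defines a map $\OO(2B-A-\omega V_0)\to\E$. Its image is not in $W$, and hence $2B-A-\omega V_0\le1$.
\end{proof}

\begin{lem}\label{isotropic}
Assume that $M_0|_F=D|_F$ and that $D$ is reduced. Put $\beta=(\omega-D)D-3B$. Then $2\omega D\ge3B+\beta$ and $\omega V+\frac32\beta\ge\frac52B-A-2$.
\end{lem}

\begin{proof}
The first inequality is $(\omega+D)D\ge0$. The section $y$ of $\omega(-D-BF)$ is generically nonzero on $D$. Its zero scheme there has length $\beta=M_1D+Z_vD\ge Z_vD$.

Let $\alpha$ be the least number of fibres whose sum contains $V_0$. In each fibre, the maximal ratio of the multiplicities of $V_0$ and $\Phi$ is attained on a component meeting $D$. Otherwise some component $\Gamma$ would have $M\Gamma=V_0\Gamma<0$. Hence $\alpha\le DV_0$. Since $Z_vV_0=Z_vM-Z_vD\ge-\beta$, we get
\begin{equation}\label{alpha}
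\omega V\ge(M+D+Z_v)V_0\ge\alpha-\beta.
\end{equation}

The bundle $P=f_*(\omega|_D)$ has rank $3$ and degree $\frac12(3B+\beta)$, and it contains $Q$. Let $\nu$ be the colength of $Q$ in its saturation. The quotient $y/x$ gives a section of $D+(A-B+\alpha)F$. Its polar part along $D$ is a nonzero map $P\to\OO(A-B+\alpha)$ that kills $Q$. Therefore
\begin{equation}\label{degQ}
2\ge\deg Q\ge\tfrac12(3B+\beta)-(A-B+\alpha)-\nu.
\end{equation}

We claim that $\nu\le\beta$. At a given fibre choose a basis $h_0,h_1,h_2$ of the dual of $P$ adapted to $Q$. Thus $h_j$ kills $Q$ modulo $t^{k_j}$, where $\infty=k_0\ge k_1\ge k_2$, and the fibre contributes $k_1+k_2$ to $\nu$. By (R1) and (R2), ${\rm Res}(h_ih_jy)$ is divisible by $t^{\min(k_i,k_j)}$. So the determinant of this $3\times3$ matrix is divisible by $t^{k_1+2k_2}$. The matrix represents multiplication by $y$ from $f_*\OO_D(D)$ to $P$, so the order of its determinant is the contribution of the fibre to $\beta$. This proves the claim.

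Now (\ref{degQ}) gives $\alpha+\frac12\beta\ge\frac52B-A-2$, and we conclude by (\ref{alpha}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{g4}:} We have $\Lambda\ge10$ and $K_S^2\ge\omega^2-24$. So it is enough to prove that $\omega^2>5\Lambda-3$ and, for $\Lambda\ge27$, that $\omega^2>5\Lambda+\frac{\Lambda-27}{13}$. Each of the bounds for $\omega^2-5\Lambda$ below implies both.

\smallskip
\noindent{\em Case 1: $M_0|_F\ne D|_F$.} The two divisors then share at most one point, counted with multiplicity. We use lemma \ref{num} throughout.

If $D$ is reduced, then $MD\ge2A+B$ and $\omega D\ge\frac12MD$. So $\omega^2\ge6A+\frac92B$, and $\omega^2-5\Lambda\ge\frac\Lambda4$.

If $D=2\sigma+\sigma'$ with $\sigma\ne\sigma'$, then $l\ge A$ or $l'\ge A$. By lemma \ref{nonred},
$$\omega^2\ge3\Lambda+\tfrac83l+2l'-1\ge5A+\tfrac{17}3B-1.$$
Average this with $\omega^2\ge6A$, with weights $\frac9{10},\frac1{10}$. We get $\omega^2-5\Lambda\ge\frac{\Lambda-9}{10}$.

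If $D=3\sigma$, lemma \ref{nonred} gives $\omega^2\ge3\Lambda+\frac92l-\frac32$. When $\sigma\not\subset M_0$ we have $l\ge A$, and $\omega^2-5\Lambda\ge\frac{\Lambda-6}4$. When $\sigma\subset M_0$, the horizontal zero divisor of $x$ is $4\sigma+H$, with $\omega H\ge MH\ge2B$. So
$$\omega^2\ge6A+4\psi+2B\ge6A+4B-2,\qquad\omega^2\ge3A+\tfrac{15}2B-\tfrac32.$$
With weights $\frac9{13},\frac4{13}$ we get $\omega^2-5\Lambda\ge\frac{\Lambda-24}{13}$.

\smallskip
\noindent{\em Case 2: $M_0|_F=D|_F$.} We use (\ref{theta}) and lemmas \ref{nonred}--\ref{isotropic}.

If $D=3\sigma$, then $\omega^2\ge6A+6(B-2)$, so $\omega^2-5\Lambda\ge\Lambda-12$.

If $D=2\sigma+\sigma'$ with $\sigma\ne\sigma'$, then
$$\omega^2\ge6A+\tfrac{10}3B-2+\tfrac89(2B-A-1)=5\Lambda+\tfrac{\Lambda-26}9.$$

If $D$ is reduced, then $\omega^2\ge6A+3B+\beta+\omega V$, and so
$$\omega^2\ge6A+3B+\tfrac23\bigl(\tfrac52B-A-2\bigr)+\tfrac29(2B-A-1)=5\Lambda+\tfrac{\Lambda-14}9.$$
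This completes the proof. \qed

\section{The examples}

In this section we construct surfaces on the two lines of theorem \ref{main}, c). They are divisors in $\pp^1$-bundles over elliptic surfaces.

Fix $\chi\in\{0,1\}$ and integers $n\ge0$, $k\ge\chi$ with $n+k\ge2$. Let $Y\to\pp^1$ be the smooth elliptic surface
$$w^2=4\xi^3-g_2\xi-g_3,$$
where $g_2,g_3$ are general binary forms of degrees $4\chi,6\chi$. So $Y$ is a product if $\chi=0$, and it is rational if $\chi=1$. Let $O$ be the zero section and $F$ a fibre. Then $O^2=-\chi$ and $K_Y\equiv(\chi-2)F$. A local equation of $O$ is $s=-2\xi/w$, and
$$\xi=s^{-2}+O(s^2),\qquad w=-2s^{-3}+O(s).$$

Let $\Delta$ be a general form of degree $k-\chi$. Take the total space of $\OO(kF)$ over $Y\setminus O$, with fibre coordinate $u$, and over a neighbourhood of $O$, with fibre coordinate $v$. Glue the two by $u=v+\Delta/s$. Adding a section $H$ at infinity gives a $\pp^1$-bundle $R\to Y$, with $K_{R/Y}\equiv-2H-kF$ and $H|_H\equiv-kF$.

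Let $c_j$ be a general form of degree $n+jk$, and consider the equation
\begin{equation}\label{cm}
c_0(u^3-3\Delta^2\xi u-\Delta^3w)+c_1(u^2-\Delta^2\xi)+c_2u+c_3=0.
\end{equation}
Over a general point of $\pp^1$ this is a spectral curve as in \cite{Kr}. Put $P(v)=c_0v^3+c_1v^2+c_2v+c_3$. After multiplication by $s$, the equation reads near $O$
\begin{equation}\label{near}
sP(v)+\Delta P'(v)+O(s^2)=0,
\end{equation}
where the remainder has degree $\le1$ in $v$. So (\ref{cm}) defines a divisor $S_0\equiv3H+O+(n+3k)F$ on $R$. Set $b=n+k+\chi-2$ and $a=b+k$.

\begin{prop}\label{ex}
Assume $a+b\ge2$. Then $S_0$ is irreducible and has only nodes. Its minimal resolution $S$ is a minimal surface of general type with
$$p_g=a+b+2,\qquad q=1-\chi,\qquad K_S^2=5p_g+7q-13.$$
The canonical map of $S$ has degree $3$ onto the rational normal scroll of type $(a,b)$.
\end{prop}

\begin{proof}
As the $c_j$ vary, the base locus of (\ref{cm}) consists of the curve $\sigma=H\cap O$ and of the lines $\{s=\Delta=0\}$. By Bertini's theorem $S_0$ is smooth elsewhere. By (\ref{near}) it is smooth along the lines, since $P$ has three distinct roots at each zero of $\Delta$. Near $\sigma$ put $r=1/v$. The equation becomes
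$$c_0(s+3\Delta r)+c_1r(s+2\Delta r)+(\hbox{terms of order }\ge3\hbox{ in }r,s)=0.$$
So $S_0$ is smooth where $c_0\ne0$, and it has a node over each zero of $c_0$.

We have $K_R+S_0\equiv T+aF$, where $T=H+O$. The direct image of $\OO(T)$ on $Y$ is an extension of $\OO(O-kF)$ by $\OO(O)$. Hence the direct image of $\OO(T+aF)$ on $\pp^1$ is $\OO(a)\oplus\OO(b)$, with generators $1$ and $u$, and $\OO(T+aF)$ has no higher cohomology. Since $p_g(Y)=0$ and $q(Y)=1-\chi$, the adjunction sequence shows that $S_0$ is connected and gives the stated $p_g$ and $q$.

It also shows that the canonical map is given by $u$ and the projection to $\pp^1$. Its image is therefore the scroll of type $(a,b)$. Its degree is $3$, because for fixed $u$ equation (\ref{cm}) cuts a non-vertical line on the plane cubic.

The base locus of $|T+aF|$ again consists of $\sigma$ and the lines $\{s=\Delta=0\}$. The degree of $T+aF$ is $n+k-2\ge0$ on $\sigma$, and it is $1$ on the lines. So $K_S$ is nef.

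Finally, the nonzero intersection numbers of $H,O,F$ on $R$ are among $H^2O=-k$, $HO^2=-\chi$ and $HOF=1$. They give
$$K_S^2=(T+aF)^2S_0=10n+15k+3\chi-16=5p_g-6-7\chi.$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} By theorems \ref{red}, \ref{g3} and \ref{g4}, either $S$ satisfies $(*)$ or it is as in theorem \ref{g3}, i). Statements a) and b) hold in both cases.

In proposition \ref{ex} one has $p_g=2n+3k+2\chi-2$. For $\chi=0$ this takes every value $\ge4$: use $k=0$, $n\ge3$ and $k=1$, $n\ge2$. For $\chi=1$ it takes every value $\ge5$: use $k=1$, $n\ge1$ and $k=2$, $n\ge0$. The remaining case of c) is $p_g=4$, $q=0$, $K^2=7$. It is provided by the surfaces of type $(M_3)$ of \cite[Theorem 1.1]{MP}. \qed

\end{document}
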